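\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\se}{\mathsf e}

\title{Solving the Decorated Yang--Baxter Bootstrap\\ and Classifying Shastry's Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hamiltonian density must pass a third-order test if its $R$-operator is to obey both the ordinary and the decorated Yang--Baxter equation. Zhang recently conjectured that this test is sufficient. He also left open whether the resulting series converges and whether his conditions for Shastry's onsite deformation suffice. I settle these questions for diagonalizable densities in every finite local dimension. The test forces the Hamiltonian to split into commuting $\mathfrak{so}(N)$ chains with alternating couplings, and its $R$-operator is an explicit exponential built from elliptic functions. Without diagonalizability the conjecture is false. Shastry's superposition solves the full Yang--Baxter equation exactly when two identities of degree at most three in the density hold. I classify their solutions. On an open chain, every resulting model decomposes into dimers, sectors of a free-fermion chain, or sectors of the ordinary Hubbard chain. For nondegenerate densities, no regular $R$-operator of any form exists when the superposition fails. This applies to the superconducting Hubbard deformation.
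\end{abstract}

\section{Introduction}

An integrable quantum chain can be described by its local Hamiltonian or by an $R$-operator, a two-site gate satisfying the Yang--Baxter equation (YBE). One derivative leads from the gate to the Hamiltonian. The opposite direction requires solving infinitely many consistency conditions. For gates with one spectral parameter, the first of them is the Reshetikhin condition \cite{KS}, and the others can be organized into a bootstrap \cite{Zhang0}. Sanatani, Shiraishi and Ishii \cite{SSI}, building on Hokkyo \cite{Hokkyo}, proved that the first condition already yields an analytic solution, provided that the total Hamiltonian is diagonalizable on all long chains.

The Hubbard model lies outside this theory, because its $R$-operator depends on two spectral parameters separately. Shastry obtained it from the XX chain, whose $R$-operator obeys a second, decorated YBE, by superposing the two equations \cite{Shastry}. The full YBE for the result was proved by Shiroishi and Wadati \cite{SW}. The method also works for the XY chain in a field \cite{USW}, and for multicomponent models built from Maassarani's free-fermion algebra \cite{Maassarani,FFR}. These works start from a given algebra and verify the construction. They do not determine which Hamiltonians admit it.

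Zhang \cite{Zhang} took up this question by expanding both YBEs together. He found a third-order necessary condition, which I call the decorated Reshetikhin condition, and a recursion for the higher coefficients. He also derived two conditions for an onsite deformation to satisfy the $RLL$ relation, the second being the separability of a functional equation. Three problems were left open: sufficiency of the third-order condition, convergence of the recursion, and sufficiency of the deformation conditions. The theorem of Ref.~\cite{SSI} concerns the ordinary YBE and does not address the decorated equation or its deformations. One step is available in general: de Leeuw and Posch showed that for regular Lax operators the $RLL$ relation implies the YBE \cite{dLP}.

The first result of this paper is a normal form for all diagonalizable densities satisfying the decorated Reshetikhin condition. They are combinations of generators obeying the defining relations of $\mathfrak{so}(N)$, which are familiar from generalized Onsager algebras \cite{Berman,UI,Stokman}. The bootstrap can then be summed in closed form, and both YBEs reduce to the star--triangle relation of the Ising model \cite{Onsager,Baxter}.

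The second result is a complete classification of the deformations to which Shastry's method applies. The normal form arranges the two-site spectrum into rectangular boxes, and the onsite involution colours each box like a checkerboard. Very few colourings are compatible with the $RLL$ relation. The third result shows that, for nondegenerate densities, the superposition ansatz misses no regular $R$-operator.

Section~\ref{sec:boot} derives the normal form and the $R$-operator, and gives two counterexamples that delimit the assumptions. Section~\ref{sec:Shastry} classifies the onsite deformations and identifies their spectra. Section~\ref{sec:beyond} drops the ansatz and treats the superconducting Hubbard model. Section~\ref{sec:conc} lists what remains open.

\subsection{Overview and status of the results}

\begin{itemize}
\item Decorated bootstrap:
\begin{itemize}
\item For diagonalizable densities, Hermitian ones included, Eq.~\eqref{eq:DR} implies both YBEs for a unique, convergent, explicit $R$-operator (Theorems~\ref{thm:normal} and \ref{thm:R}).
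\item Diagonalizability cannot be dropped, and the support tests of Ref.~\cite{Zhang} cannot replace Eq.~\eqref{eq:DR} (Sec.~\ref{sec:counter}).
\end{itemize}
\item Onsite deformations within the ansatz:
\begin{itemize}
\item The two tests \eqref{eq:tests} are necessary and sufficient for the full YBE. Separability holds automatically, and the solutions fall into four types (Theorem~\ref{thm:class}).
\item With open boundaries, no spectrum arises beyond those of dimers, free fermions and the Hubbard chain (Theorem~\ref{thm:spec}).
\end{itemize}
\item Beyond the ansatz:
\begin{itemize}
\item For nondegenerate densities, the first test alone decides whether any regular $R$-operator exists, and whether the three-site charge \eqref{eq:Q} exists (Theorem~\ref{thm:beyond}). Charges of longer range are not examined.
\end{itemize}
\end{itemize}

\section{Integrable circuits from the decorated Reshetikhin condition}\label{sec:boot}

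\subsection{The two YBEs and their recursion}

Each site carries a finite-dimensional complex vector space $V$. For $x\in\End(V\otimes V)$, I write $x_j$ for its action on bond $j$, that is, on sites $j$ and $j+1$. The Hamiltonian density is $h$, and $D_j=\ad h_j$. An operator supported on each of two sets of sites is supported on their intersection. A commutator that is a scalar vanishes, since it is traceless.

All $R$-operators are in braided form. For a formal series $R(\lambda)=1+\lambda h+\dots$, the ordinary and decorated YBEs are
\begin{align}
R_1(\mu)R_2(\lambda)R_1(\lambda-\mu)&=R_2(\lambda-\mu)R_1(\lambda)R_2(\mu),\label{eq:YBE}\\
R_1(\mu)R_2(\lambda)R_1(-\lambda-\mu)&=R_2(\lambda+\mu)R_1(-\lambda)R_2(-\mu).\label{eq:DYBE}
\end{align}
Any constant shift of the energy is included in $h$. At $\lambda=0$, Eq.~\eqref{eq:YBE} shows that $R(\mu)R(-\mu)$ is the same on bonds 1 and 3, so it is a scalar. An even scalar factor affects neither equation, so I normalize $R(\mu)R(-\mu)=1$. Then $\Phi=\log R$ is odd.

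Put $\Lambda(\mu)=R'(\mu)R(-\mu)=R(\mu)R'(-\mu)$. The $\lambda$-derivatives of the two equations at $\lambda=0$ are
\begin{align*}
\Ad_{R_1(\mu)}h_2+\Lambda_1(\mu)&=\Lambda_2(-\mu)+\Ad_{R_2(-\mu)}h_1,\\
\Ad_{R_1(\mu)}h_2-\Lambda_1(\mu)&=\Lambda_2(\mu)-\Ad_{R_2(\mu)}h_1 .
\end{align*}
Their even parts give Zhang's recursion in the form
\begin{equation}\label{eq:rec}
\tfrac12\big(\Lambda_2(\mu)+\Lambda_2(-\mu)\big)=\cosh\big(\ad\Phi_1(\mu)\big)h_2,\qquad\text{and the same with }1\leftrightarrow2 .
\end{equation}
The order $\mu^{2m}$ fixes the coefficient of $\mu^{2m+1}$ in $\Phi$ from the lower ones, so there is at most one normalized solution. With $\Phi=\mu h+\mu^3k/6+\dots$, the order $\mu^2$ is the \emph{decorated Reshetikhin condition}
\begin{equation}\label{eq:DR}
[h_1,[h_1,h_2]]=k_2,\qquad [h_2,[h_2,h_1]]=k_1 .
\end{equation}
This is the pair of third-order equations of Ref.~\cite{Zhang}. An operator $k$ satisfying \eqref{eq:DR} exists if and only if $D_1^2h_2=D_3^2h_2$, because the two sides are then both supported on bond 2. The condition is invariant under reversing the chain, so each of its consequences has a mirror image.

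\subsection{Normal form of the Hamiltonian}

\begin{theorem}\label{thm:normal}
A diagonalizable $h$ satisfies \eqref{eq:DR} if and only if
\begin{equation}\label{eq:normal}
h=h^0+\sum_{\alpha\in\cI}s_\alpha e^\alpha ,
\end{equation}
where $\cI$ is a finite set with an involution $\alpha\mapsto\bar\alpha$, the numbers $s_\alpha$ and the two-site operators $e^\alpha$ are nonzero,
\begin{equation}\label{eq:so}
[e^\alpha_j,[e^\alpha_j,e^{\bar\alpha}_{j\pm1}]]=e^{\bar\alpha}_{j\pm1},
\end{equation}
and all pairs among the $h^0_i$, $e^\beta_i$ other than $(e^\alpha_j,e^{\bar\alpha}_{j\pm1})$ commute. The decomposition can be chosen so that the pairs $(s_{\bar\alpha}^2,s_\alpha^2)$ are distinct, and so that $h_1^0$ and $e^\alpha_1$ are Lie polynomials in $h_1,h_2$, odd in $h_1$ and even in $h_2$.
\end{theorem}

\begin{proof}
The form \eqref{eq:normal} gives \eqref{eq:DR} with $k=\sum_\alpha s_\alpha s_{\bar\alpha}^2e^\alpha$. For the converse, note that every $D_j$ is diagonalizable.

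\emph{Step 1: an operator on two-site densities.} Let $W$ be the space of two-site operators $x$ with $D_1^2x_2=D_3^2x_2$. It contains $h$. For $x\in W$ the common value is supported on bond 2, and I denote it by $(Tx)_2$. Since $D_1$ and $D_3$ commute,
\[
D_1^2(Tx)_2=D_1^2D_3^2x_2=D_3^2(Tx)_2 ,
\]
so $T$ maps $W$ to itself. It is diagonalizable, being a restriction of $D_1^2$. Let $M$ be the span of the $T^nh$, $n\ge0$, and write $h=\sum_ph^p$ with $h^p\in M$ and $Th^p=ph^p$. Diagonalizability of $D_j$ gives $D_{j\pm1}h^0_j=0$.

\emph{Step 2: $T$ can be moved between bonds.} For $x,y\in W$, applying $D_1^2$ to $[x_0,y_2]=0$ gives $[D_1x_0,D_1y_2]=0$. Apply $D_1$ to this identity and to $[x_0,(Ty)_2]=0$. The result is
\[
[(Tx)_0,D_1y_2]=-[D_1x_0,(Ty)_2]=[x_0,D_1(Ty)_2].
\]
Hence $[x_0,D_1h_2]=[h_0,D_1x_2]$ for $x\in M$. With $X_j=\ad x_j$, this reads
\begin{equation}\label{eq:move}
X_0D_2h_1=D_0X_2h_1 .
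\end{equation}

\emph{Step 3: a locality identity.} I claim that
\begin{equation}\label{eq:local}
X_2D_2h_1=X_0D_0h_1\qquad\text{if $x\in M$ and $[x,h]=0$.}
\end{equation}
The four maps $X_0,D_0,X_2,D_2$ commute. Let $z=(X_0D_0-X_2D_2)h_1$. By \eqref{eq:move},
\[
D_2z=X_2(D_0^2-D_2^2)h_1=0 .
\]
On the other hand $D_0h_1=D_0(h_1-h_1^0)$, and $h_1-h_1^0=D_2^2\sum_{p\ne0}h_1^p/p$. So $z$ also lies in the image of $D_2$, and therefore $z=0$. (Diagonalizability plays a similar role in Ref.~\cite{Hokkyo}.)

\emph{Step 4: commutativity.} Put $u_n=D_1^nh_2$, so that $u_{2n}=(T^nh)_2$. I prove
\begin{equation}\label{eq:even}
[u_i,u_j]=0\qquad\text{for even }i+j ,
\end{equation}
together with its mirror image, by induction on $i+j=2n$. The case $n=0$ is trivial. Assume the claim for $2n$. Then $x=T^nh$ commutes with $h$. Applying $D_1$ to the hypothesis gives
\[
[u_i,u_{2n+1-i}]=(-1)^iy\quad(0\le i\le 2n+1),\qquad y=[u_0,u_{2n+1}]=-X_2D_2h_1 .
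\]
Let $c_i=(-1)^i[u_i,u_{2n+2-i}]$. One more application of $D_1$ gives $c_i-c_{i+1}=D_1y$. As $c_{n+1}=0$, we obtain $c_i=(n+1-i)D_1y$, and in particular
\[
[h,Tx]_2=c_0=(n+1)D_1y .
\]
By \eqref{eq:local}, the mirror argument involves the same $y$, and it gives $[h,Tx]_0=(n+1)D_1y$. The commutator $[h,Tx]$ is thus the same on two disjoint bonds. It is therefore a scalar, hence zero. So $D_1y=0$ and all $c_i$ vanish, which completes the induction.

\emph{Step 5: commuting ideals.} Let $\mathfrak g$ be the Lie algebra generated by $h_1$ and $h_2$. It contains all $h_1^p$ and $h_2^q$, and $h_1^0,h_2^0$ are central in it. Applying $D_1$ to \eqref{eq:even} shows that $[u_{i+2},u_j]=[u_i,u_{j+2}]$ for odd $i+j$. Therefore $(q-q')[h_2^q,D_1h_2^{q'}]=0$. Together with \eqref{eq:even}, this shows that the subalgebras $\mathfrak b^q$ generated by $h_2^q$ and $D_1h_2^q$ commute for different $q$.

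Each $\mathfrak b^q$ is an ideal of $\mathfrak g$, because $D_1$ preserves the span of its two generators and $D_2$ acts on it as $\ad h_2^q$. By the mirror argument, the subalgebras $\mathfrak a^p$ generated by $h_1^p$ and $D_2h_1^p$ are commuting ideals. Hence the $\mathfrak g^{pq}=\mathfrak a^p\cap\mathfrak b^q$ are mutually commuting ideals.

For $p,q\ne0$, the ideal $\mathfrak g^{pq}$ contains
\[
c^{pq}=[h_1^p,h_2^q],\qquad a^{pq}=-p^{-1}D_2c^{pq},\qquad b^{pq}=q^{-1}D_1c^{pq}.
\]
We have $D_2^2c^{pq}=pc^{pq}$ and $D_1^2c^{pq}=qc^{pq}$, as well as $\sum_qa^{pq}=h_1^p$ and $\sum_pb^{pq}=h_2^q$. So $D_1$ and $D_2$ act on $\mathfrak g^{pq}$ as $\ad a^{pq}$ and $\ad b^{pq}$. Dropping the superscripts,
\begin{equation}\label{eq:abc}
[a,b]=-D_2a=c,\qquad [a,[a,b]]=qb,\qquad [b,[b,a]]=pa .
\end{equation}

\emph{Step 6: the components are two-site operators.} Take $x=h^q$ in \eqref{eq:local}, and apply the spectral projector of $D_2^2$ for the eigenvalue $p$. This gives
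\[
a^{pq}=p^{-1}[h_2^q,D_2h_1^p]=p^{-1}[h_0^q,D_0h_1^p].
\]
Hence $a^{pq}=h_1^{pq}$ for a two-site operator $h^{pq}$. Translating the last expression by one site shows that $b^{pq}=h_2^{qp}$.

Let $\cI$ consist of the pairs $\alpha=(p,q)$ with $h^{pq}\ne0$. Put $\bar\alpha=(q,p)$, $s_\alpha=\sqrt q$ and $e^\alpha=h^{pq}/s_\alpha$. By \eqref{eq:abc}, $\cI$ is closed under the involution and \eqref{eq:so} holds. The other commutators vanish by Step 5. The parity statement follows from the formula for $a^{pq}$, since $h_1^p$ is a polynomial in $D_2^2$ applied to $h_1$, and $h_2^q$ is a polynomial in $D_1^2$ applied to $h_2$.
\end{proof}

I use this decomposition from now on. On an open chain of $N\ge3$ sites, each sequence $e_1^\alpha,e_2^{\bar\alpha},e_3^\alpha,\dots$ defines a representation of $\mathfrak{so}(N,\mathbb C)$. Indeed, Eq.~\eqref{eq:so} and the commutativity of distant generators are defining relations of this algebra \cite{Berman,Stokman}. The generators are $iI_j$, where $I_j$ is the antisymmetric matrix with entries $1$ and $-1$ at positions $(j,j+1)$ and $(j+1,j)$.

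In particular, $e=e_1^\alpha$, $\bar e=e_2^{\bar\alpha}$ and $c=[e,\bar e]$ satisfy
\begin{equation}\label{eq:sl2}
[e,c]=\bar e,\qquad[\bar e,c]=-e .
\end{equation}
So $e$ and $\bar e$ are the $x$ and $y$ components of an angular momentum, and conjugation by $\exp(-\pi c/2)$ maps $e$ to $\bar e$.

\begin{lemma}\label{lem:spin}
Each $e^\alpha$ is diagonalizable with spectrum $\{-\ell_\alpha,-\ell_\alpha+1,\dots,\ell_\alpha\}$, where $2\ell_\alpha$ is a positive integer.
\end{lemma}

\begin{proof}
On a multiplet of spin $\ell$, both $\exp(2\pi ie)$ and $\exp(2\pi i\bar e)$ equal $(-1)^{2\ell}$. Thus $\exp(2\pi ie_1^\alpha)$ is supported on site 2. By the mirror argument it is supported on site 1, so it is a scalar. The spins that occur are therefore all integer or all half-odd, and $\ell_\alpha$ is the largest of them.
\end{proof}

\subsection{Closed form of the \texorpdfstring{$R$}{R}-operator}

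\begin{theorem}\label{thm:R}
Let $h$ be diagonalizable and satisfy \eqref{eq:DR}. The unique normalized solution of \eqref{eq:YBE} and \eqref{eq:DYBE} is
\begin{equation}\label{eq:R}
R(\lambda)=\exp\Big(\lambda h^0+\sum_\alpha\theta_\alpha(\lambda)e^\alpha\Big),\qquad
\theta_\alpha'=s_\alpha\cosh\theta_{\bar\alpha},\quad\theta_\alpha(0)=0 .
\end{equation}
Explicitly, $\exp\theta_\alpha=\cn(is_\alpha\lambda)-i\sn(is_\alpha\lambda)$, with modulus $s_{\bar\alpha}/s_\alpha$. The Taylor series of $R$ converges for $|\lambda|<\pi/(2\max_\alpha|s_\alpha|)$. Up to a scalar factor, $R$ is meromorphic on $\mathbb C$.
\end{theorem}

\begin{proof}
Both sides of \eqref{eq:YBE} split into commuting factors, one for $h^0$ and one for each pair $e=e_1^\alpha$, $\bar e=e_2^{\bar\alpha}$. The $h^0$ factors agree trivially. For a single pair put $s=s_\alpha$, $t=s_{\bar\alpha}$, and define, with modulus $t/s$,
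\[
y=\sn(is\lambda)/(is),\qquad A=\cn(is\lambda),\qquad B=\dn(is\lambda).
\]
Then $A^2=1+s^2y^2$, $B^2=1+t^2y^2$ and $y'=AB$. The differential equations in \eqref{eq:R} are therefore solved by the odd functions with
\[
\sinh\theta_\alpha=sy,\quad\cosh\theta_\alpha=A,\qquad\sinh\theta_{\bar\alpha}=ty,\quad\cosh\theta_{\bar\alpha}=B .
\]
Let subscripts denote arguments, and put $w=u+v$ and $\Delta=1-s^2t^2y_u^2y_v^2$. Jacobi's addition theorems \cite{WW} read
\begin{gather*}
\Delta y_w=y_uA_vB_v+y_vA_uB_u,\\
\Delta A_w=A_uA_v+s^2y_uy_vB_uB_v,\qquad
\Delta B_w=B_uB_v+t^2y_uy_vA_uA_v .
\end{gather*}
By substitution, they imply
\begin{equation}\label{eq:add}
B_w=B_uB_v+t^2y_uy_vA_w,\qquad A_uy_w=B_uy_v+A_wB_vy_u .
\end{equation}

For this pair, the YBE states that $F=R_1(u)R_2(w)R_1(v)$ equals $G=R_2(v)R_1(w)R_2(u)$. The two agree at $u=0$. Differentiating in $u$ at fixed $v$ and using \eqref{eq:sl2},
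\begin{align*}
\Ad_{R_2(-v)}(F'F^{-1})&=sB_u(B_ve+ty_vc)+tA_wA_u\bar e+stA_wy_u(B_vc+ty_ve),\\
\Ad_{R_2(-v)}(G'G^{-1})&=sB_we+tA_uA_w\bar e+stA_uy_wc .
\end{align*}
These coincide by \eqref{eq:add}, so $F=G$. For spin $1/2$ this identity is the Ising star--triangle relation. The relations \eqref{eq:sl2} survive $e\mapsto-e$, $c\mapsto-c$, so the YBE also holds with $R_1(\lambda)$ replaced by $R_1(-\lambda)$. After $\mu\mapsto-\mu$, that equation is \eqref{eq:DYBE}.

Let $s_*=\max_\alpha|s_\alpha|$. The series $\theta_\alpha$ are majorized by the solution of $\vartheta'=s_*\cosh\vartheta$, $\vartheta(0)=0$. It is given by $\sinh\vartheta=\tan s_*\lambda$, which yields the stated radius. Finally, by Lemma~\ref{lem:spin}, $\exp(\theta_\alpha(e^\alpha+\ell_\alpha))$ is a polynomial in the meromorphic function $\exp\theta_\alpha$.
\end{proof}

Any decomposition obeying the commutation relations of Theorem~\ref{thm:normal} may be used in \eqref{eq:R}, even if some couplings vanish or coincide. Formula \eqref{eq:R} visibly solves the recursion \eqref{eq:rec}, whose solution is unique.

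If $\bar\alpha=\alpha$, then $\sinh\theta_\alpha=\tan s_\alpha\lambda$. For the XX chain this gives the familiar $R=1+\tan\lambda\,h+(\sec\lambda-1)h^2$, so the radius in the theorem is attained. If $h$ is Hermitian, the $s_\alpha$ are real and $h^0,e^\alpha$ are Hermitian, so $R$ is a unitary gate for imaginary $\lambda$.

\subsection{Two counterexamples}\label{sec:counter}

\paragraph{The support tests are not enough.} Ref.~\cite{Zhang} proposes to test whether $D_1^2h_2$ is supported on bond 2 and $D_2^2h_1$ on bond 1. Equation \eqref{eq:DR} also requires the two resulting operators to agree, and this is not automatic. Let $\sX,\sY,\sZ$ be the Pauli matrices. Take three qubits per site, labelled by $r\in\mathbb Z_3$, and
\[
h=\sum_rJ_re^{(r)},\qquad e^{(r)}=\tfrac12\sX^{(r)}\otimes\sZ^{(r+1)} .
\]
Here $e_1^{(r)}$ anticommutes with $e_2^{(r+1)}$, and all other pairs commute. Hence
\[
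D_1^2h_2=\sum_rJ_{r-1}^2J_re_2^{(r)},\qquad D_2^2h_1=\sum_rJ_{r+1}^2J_re_1^{(r)} .
\]
For $J=(1,2,3)$ this Hermitian density passes both support tests but violates \eqref{eq:DR}.

\paragraph{Diagonalizability is needed.} On $\mathbb C^4$, with basis $|0\rangle,\dots,|3\rangle$, let $d=|1\rangle\langle1|+2|2\rangle\langle2|$. On $\mathbb C^4\otimes\mathbb C^4$ let
\[
n=|00\rangle\langle11|+|00\rangle\langle22|+2|11\rangle\langle33|-|22\rangle\langle33| .
\]
The operator $n$ lives on the span of the $|ii\rangle$, where $d\otimes1$ and $1\otimes d$ agree. Write $\hat d$ for either of them. Then $[n,[n,\hat d]]=0$, while
\[
n':=[\hat d,[\hat d,n]]=|00\rangle\langle11|+4|00\rangle\langle22|+2|11\rangle\langle33|-4|22\rangle\langle33|
\]
satisfies $[n,n']=0$ and $[n',[n,\hat d]]=12\,|00\rangle\langle33|$.

Let site $j$ consist of two copies $l_j,r_j$ of $\mathbb C^4$, and put $h_1=d_{l_1}+n_{r_1l_2}+d_{r_2}$. Then
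\[
[h_1,h_2]=[n,\hat d]_{r_1l_2}+[\hat d,n]_{r_2l_3},
\]
and \eqref{eq:DR} holds with $k_1=n'_{r_1l_2}$, which commutes with $h_1$. The coefficient of $\mu^4$ on the right of \eqref{eq:rec} is
\[
\tfrac1{24}D_1^4h_2+\tfrac16[k_1,[h_1,h_2]]=\tfrac1{24}(T^2h)_2+2\big(|00\rangle\langle33|\big)_{r_1l_2}.
\]
(The definition of $T$ did not use diagonalizability.) This operator acts nontrivially on site 1, whereas the left side of \eqref{eq:rec} does not. So the bootstrap fails at fifth order, and the conjecture of Ref.~\cite{Zhang} is false for general complex densities.

\section{Classification of onsite deformations in Shastry's construction}\label{sec:Shastry}

\subsection{Reduction to two Hamiltonian-level tests}

From here on, $h\ne0$ is diagonalizable and satisfies \eqref{eq:DR}. The one-site operator $\Theta$ satisfies $\Theta^2=1$, and $\Theta_j$ denotes its action on site $j$. Both $\Theta_1$ and $\Theta_2$ are assumed to anticommute with $h_1$. By the parity statement of Theorem~\ref{thm:normal}, they also anticommute with $h_1^0$ and each $e_1^\alpha$. Hence conjugation by either of them sends $R_1(\lambda)$ to $R_1(-\lambda)$. Define the two-site operators
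\[
K=\Theta\otimes\Theta,\qquad\Pi_\pm=\tfrac12(1\pm K).
\]
Both projectors are nonzero, and $K$ commutes with $h^0$ and the $e^\alpha$.

Shastry's ansatz for the deformed density $h+U\Theta_1$ is
\begin{equation}\label{eq:ansatz}
\cR(\lambda,\mu)=R(\lambda-\mu)+f(\lambda,\mu)R(\lambda+\mu)\Theta_1 .
\end{equation}
I call $f$ \emph{admissible} if it is analytic near the origin, $f(\lambda,\lambda)=0$ and $\partial_\lambda f(0,0)=U$. The equation to be solved is
\begin{equation}\label{eq:full}
\cR_2(\lambda,\mu)\cR_1(\lambda,\nu)\cR_2(\mu,\nu)=\cR_1(\mu,\nu)\cR_2(\lambda,\nu)\cR_1(\lambda,\mu).
\end{equation}
Its restriction to $\nu=0$ is the $RLL$ relation.

\begin{theorem}\label{thm:class}
The following are equivalent.
\begin{enumerate}
\item[(a)] For some $U\ne0$, an admissible $f$ solves the $RLL$ relation.
\item[(b)] There are numbers $\kappa,\kappa'$ such that
\begin{equation}\label{eq:tests}
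h^2\Pi_-=\kappa\Pi_-,\qquad(h^3+k)\Pi_+=\kappa'h\Pi_+ .
\end{equation}
\item[(c)] The pair $(h,\Theta)$ is of one of the following types, where $s\ne0$.
\begin{itemize}
\item Type F$_\pm$: $h=E(a\Pi_++b\Pi_-)$ with $a,b\in\mathbb C$. Here $E^2=1$, $E$ anticommutes with $\Theta$ on both sites, and $E_1E_2=\pm E_2E_1$.
\item Type H: $k=s^2h$, $\;h^2\Pi_-=s^2\Pi_-$ and $h^3\Pi_+=4s^2h\Pi_+$.
\item Type S: $k=s^2h$ and $h^2=s^2\Pi_+$.
\item Type D: $h_1h_2=h_2h_1=0$, $\;h\Pi_-=0$ and $h^3=s^2h$.
\end{itemize}
\item[(d)] For every $U$, an admissible $f$ solves the full YBE \eqref{eq:full}. It is given by \eqref{eq:f}.
\end{enumerate}
If $h^0=0$, the first identity in \eqref{eq:tests} is sufficient by itself.
\end{theorem}

The types overlap. The implication (d)$\Rightarrow$(a) is trivial. The other three are proved in this subsection and the next three.

The reduction of the $RLL$ relation to two sites is Shastry's \cite{Shastry,Zhang}. The decorated YBE is equivalent to
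\[
R_2(\lambda+\mu)\Theta_2R_1(\lambda)R_2(\mu)=R_1(\mu)R_2(\lambda)\Theta_2R_1(\lambda+\mu).
\]
Write $f=f(\lambda,\mu)$ and $f_\lambda=f(\lambda,0)$. Use this identity and \eqref{eq:YBE} on the left of \eqref{eq:full} at $\nu=0$, and cancel $R_1(\mu)R_2(\lambda)$. The $RLL$ relation becomes
\begin{multline*}
\big(R(\lambda-\mu)+f\Theta_2R(\lambda+\mu)\big)(1+f_\lambda\Theta_1)(1+f_\mu\Theta_2)\\
=(1+f_\mu\Theta_1)(1+f_\lambda\Theta_2)\big(R(\lambda-\mu)+fR(\lambda+\mu)\Theta_1\big).
\end{multline*}
Let $C=\cosh\Phi$ and $S=\sinh\Phi$. Then $C$ commutes and $S$ anticommutes with $\Theta_1$. On the range of $\Pi_\pm$ we have $\Theta_2=\pm\Theta_1$, so the relation is equivalent to the pair
\begin{align}
(f_\lambda-f_\mu)\,C(\lambda-\mu)\Pi_-&=f\,(1-f_\lambda f_\mu)\,C(\lambda+\mu)\Pi_-,\label{eq:Em}\\
(f_\lambda+f_\mu)\,S(\lambda-\mu)\Pi_+&=f\,(1+f_\lambda f_\mu)\,S(\lambda+\mu)\Pi_+ .\label{eq:Ep}
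\end{align}

To prove (a)$\Rightarrow$(b), divide these equations by $\lambda-\mu$ and let $\mu\to\lambda$. Since $f/(\lambda-\mu)$ equals $U\ne0$ at the origin, there are scalar functions $g$ and $\sigma$ with
\begin{equation}\label{eq:gs}
C(\lambda)\Pi_-=g(\lambda)\Pi_-,\qquad S(\lambda)\Pi_+=g(\lambda)\sigma(\lambda)\,h\Pi_+ .
\end{equation}
These are the first compatibility conditions of Ref.~\cite{Zhang}. Their lowest nontrivial orders are \eqref{eq:tests}, because $C=1+\lambda^2h^2/2+\dots$ and $S=\lambda h+\lambda^3(h^3+k)/6+\dots$.

\subsection{The joint spectrum as a union of checkerboards}

The operators $h^0$, $e^\alpha$ and $K$ commute and are diagonalizable. Let $m_0$ and $m_\alpha$ denote the eigenvalues of $h^0$ and $e^\alpha$. A \emph{point} is a joint eigenvalue of all these operators. It is called positive or negative according to the eigenvalue of $K$.

\begin{lemma}\label{lem:box}
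The set of points is a union of boxes. In each box $m_0$ is fixed, $(m_\alpha)$ runs over the whole product $\prod_\alpha\{-\ell_\alpha,\dots,\ell_\alpha\}$, and neighbouring points have opposite signs. If $h^0\ne0$, some value of $m_0$ occurs in two boxes with opposite sign patterns.
\end{lemma}

\begin{proof}
Let $X\ne0$ be a two-site operator such that $X_1$ commutes with $e_1^\alpha$ and $e_2^{\bar\alpha}$. Let $P$ be a spectral projector of $e^\alpha$. By the remark after \eqref{eq:sl2}, conjugation by
\[
\exp\big(-\tfrac\pi2[e_2^{\bar\alpha},e_3^\alpha]\big)\exp\big(-\tfrac\pi2[e_1^\alpha,e_2^{\bar\alpha}]\big)
\]
sends $e_1^\alpha$ to $e_3^\alpha$. It also fixes $X_1$. So $X_1P_1$ is conjugate to $X_1P_3=X\otimes P\ne0$, and $XP\ne0$.

Put $\tilde K=K\exp(i\pi\sum_\alpha e^\alpha)$. Both factors of $\tilde K_1$ anticommute with every $e_2^\beta$, so $\tilde K_1$ commutes with all $e_2^\beta$. Start from a joint spectral projector of $h^0$ and $\tilde K$, and multiply it by one spectral projector of each $e^\alpha$ in turn. By the previous paragraph, the product never vanishes. Each joint eigenvalue of $(h^0,\tilde K)$ thus gives a full box, on which $K=\tilde K\exp(-i\pi\sum_\alpha m_\alpha)$ alternates.

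If no $m_0$ occurs with both patterns, then $K$ is a function of $h^0$ and the $e^\alpha$. In that case $h_2^0$ commutes with $K_1$. It also anticommutes with $K_1$, so $h^0=0$.
\end{proof}

\subsection{Solution of the tests}

I now prove (b)$\Rightarrow$(c). At a point, $h$ has the value $m_0+\sum_\alpha s_\alpha m_\alpha$. The first test says that this value is $\pm\sqrt\kappa$ at every negative point.

\paragraph{At least two indices.} The pairs $(s_{\bar\alpha}^2,s_\alpha^2)$ are distinct, so there are $\alpha,\beta$ with $s_\alpha^2\ne s_\beta^2$. Fix a box and all coordinates except $m_\alpha$ and $m_\beta$. A $3\times2$ rectangle in this plane would contain three negative points. The values of $h$ at these points would be distinct, since they differ by $2s_\alpha$ and $s_\alpha\pm s_\beta$ up to sign. The same holds for a $2\times3$ rectangle. Hence $\ell_\alpha=\ell_\beta=1/2$.

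The remaining square has two negative points, with the distinct values
\[
m'\pm\tfrac12(s_\alpha+\eta s_\beta),\qquad m'=m_0+\sum_{\gamma\ne\alpha,\beta}s_\gamma m_\gamma,
\]
where $\eta=\pm1$ records the sign pattern. So $m'=0$ and $4\kappa=(s_\alpha+\eta s_\beta)^2$. This holds for every box and every choice of the $m_\gamma$. Consequently there is no third index, $h^0=0$, and $\eta$ is the same in all boxes. Thus $K=-4\eta e^\alpha e^\beta$, and
\[
h=\tfrac12E(s_\alpha-\eta s_\beta K),\qquad E=2e^\alpha,\quad E^2=1 .
\]
If $\bar\alpha=\beta$, then $E_1$ and $E_2$ commute. If $\bar\alpha=\alpha$, they anticommute, because only spin $1/2$ occurs in \eqref{eq:sl2}. This is type F$_\pm$.

\paragraph{One index, $\ell\ge1$.} Here $h=h^0+se$ and $k=s^3e$. If some $m_0$ occurred with both sign patterns, all $2\ell+1\ge3$ numbers $m_0+sm$ would be square roots of $\kappa$, which is impossible. By Lemma~\ref{lem:box}, $h^0=0$, and there is a single pattern.

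The negative points are alternate elements of $\{-\ell,\dots,\ell\}$, and $m^2$ is constant on them. They must therefore be $\{\pm1\}$ with $\ell\in\{1,2\}$, or $\{0\}$ with $\ell=1$. The first case is type H and the second is type S.

\paragraph{One index, $\ell=1/2$.} Suppose that $h^0\ne0$. Some $m_0$ then occurs with both patterns, so $(m_0\pm s/2)^2=\kappa$. This forces $m_0=0$ and $\kappa=s^2/4$. At a positive point of such a box, $(h^3+k)/h=5s^2/4$.

There is also a box with $m_0\ne0$. If its negative point is $m$, then $(m_0+sm)^2=s^2/4$ gives $m_0=-2sm$. At its positive point, $h=-3sm$ and $k=-s^3m$, so $(h^3+k)/h=31s^2/12$. This contradicts the second test. Hence $h=se$, which is type F$_-$ with $E=2e$.

\paragraph{No index.} Here $h=h^0$, $[h_1,h_2]=0$ and $k=0$. Suppose that $X$ is a polynomial in $h$ with $X\Pi_-=0$. Since $h_2$ anticommutes with $K_1$,
\[
X_1h_2=X_1(\Pi_+)_1h_2=h_2X_1(\Pi_-)_1=0 .
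\]
If $\kappa\ne0$, take $X=h^2-\kappa$. Then $X_1X_2=-\kappa X_1$, and so $-\kappa X_1h_3=X_1X_2h_3=0$. As $X_1h_3=X\otimes h$, we get $X=0$. This is type F$_+$ with $E=h/\sqrt\kappa$.

If $\kappa=0$, diagonalizability gives $h\Pi_-=0$, and the choice $X=h$ gives $h_1h_2=0$. The second test gives $h^3=\kappa'h$, with $\kappa'\ne0$ because $h$ is diagonalizable and nonzero. This is type D.

\medskip
The second test was used only when $h^0\ne0$, which proves the last sentence of Theorem~\ref{thm:class}.

\subsection{The superposition coefficient}

It remains to prove (c)$\Rightarrow$(d). For each type, Eq.~\eqref{eq:gs} holds with the functions in Table~\ref{tab:gs}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Type & $g(\lambda)$ & $\sigma(\lambda)$\\
\midrule
F$_+$ & $(1-b^2z^2)^{-1/2}$ & $z\,(1-b^2z^2)^{1/2}(1-a^2z^2)^{-1/2}$\\
F$_-$ & $\cos a\lambda\,[\cos((a+b)\lambda)\cos((a-b)\lambda)]^{-1/2}$ & $a^{-1}\tan a\lambda$\\
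H & $\sec s\lambda$ & $s^{-1}\tan s\lambda$\\
S & $1$ & $s^{-1}\tan s\lambda$\\
D & $1$ & $s^{-1}\sinh s\lambda$\\
\bottomrule
\end{tabular}
\caption{The functions in Eq.~\eqref{eq:gs}. The function $z=\lambda+\dots$ solves $z'^2=(1-a^2z^2)(1-b^2z^2)$. The case $a=0$ is understood as a limit.}\label{tab:gs}
\end{table}

For types H and S, we have $R=\exp(\theta h/s)$ with $\sinh\theta=\tan s\lambda$. The entries follow from the eigenvalues of $h$ on the ranges of $\Pi_\pm$. For type D, $R=\exp(\lambda h)$.

For type F$_\pm$, write $h=(a+b)\frac E2+(a-b)\frac{EK}2$. The operators $E/2$ and $EK/2$ obey the commutation relations of Theorem~\ref{thm:normal}. The involution of the indices exchanges them for F$_+$ and fixes each of them for F$_-$. If $\theta$ and $\tilde\theta$ are their angles in \eqref{eq:R}, then
\[
\Phi=E(\psi\Pi_++\phi\Pi_-),\qquad\psi=\tfrac12(\theta+\tilde\theta),\quad\phi=\tfrac12(\theta-\tilde\theta),
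\]
so that $g=\cosh\phi$ and $g\sigma=a^{-1}\sinh\psi$. For F$_-$, the entries follow from $\tanh(\theta/2)=\tan((a+b)\lambda/2)$ and $\tanh(\tilde\theta/2)=\tan((a-b)\lambda/2)$. For F$_+$, the equations $(\psi\pm\phi)'=(a\pm b)\cosh(\psi\mp\phi)$ are solved by $\tanh\psi=az$ and $\tanh\phi=bz$. This gives the first row, and differentiating it gives
\[
\sigma'=\frac{1-2b^2z^2+a^2b^2z^4}{1-a^2z^2},\qquad\sigma'^2=(1+a^2\sigma^2)^2-4b^2\sigma^2 .
\]

In every row, therefore, $\sigma=\lambda+\dots$ satisfies $\sigma'^2=1+c_2\sigma^2+c_4\sigma^4$ with constants $c_2,c_4$. Euler's addition theorem for such functions \cite{WW} is
\begin{equation}\label{eq:Euler}
\sigma(\lambda\pm\mu)=\frac{\sigma(\lambda)\sigma'(\mu)\pm\sigma(\mu)\sigma'(\lambda)}{1-c_4\sigma(\lambda)^2\sigma(\mu)^2}.
\end{equation}
Define the admissible function
\begin{equation}\label{eq:f}
f(\lambda,\mu)=\frac{g(\lambda-\mu)}{g(\lambda+\mu)}\tanh(\xi_\lambda-\xi_\mu),\qquad
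\sinh2\xi_\lambda=2U\,\frac{\sigma(\lambda)}{\sigma'(\lambda)},\quad\xi_0=0 .
\end{equation}
Then $f_\lambda=\tanh\xi_\lambda$, and \eqref{eq:Em} holds. Equation \eqref{eq:Ep} follows from
\[
\sigma(\lambda-\mu)(\sinh2\xi_\lambda+\sinh2\xi_\mu)=\sigma(\lambda+\mu)(\sinh2\xi_\lambda-\sinh2\xi_\mu),
\]
which is immediate from \eqref{eq:Euler}. So the separability condition of Ref.~\cite{Zhang} is always met, and the $RLL$ relation holds. The full YBE follows from the theorem of de Leeuw and Posch \cite{dLP}, which is restated and proved in Appendix~\ref{app:RLL}. This completes the proof of Theorem~\ref{thm:class}.

For type H with $s=1$, Eq.~\eqref{eq:f} gives Shastry's relation $\sinh2\xi_\lambda=U\sin2\lambda$. The Hubbard model and Maassarani's coupled models are of this type. The XY chain in a field is of type F$_+$.

\subsection{Spectra of the deformed chains}

The local dimension in Theorem~\ref{thm:class} is arbitrary, so one might expect new interacting spectra. With open boundaries there are none. Let
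\[
H=\sum_{j=1}^{N-1}h_j+U\sum_{j=1}^N\Theta_j,\qquad N\ge3 .
\]
A \emph{sector} of a Hamiltonian means its restriction to an invariant subspace.

\begin{theorem}\label{thm:spec}
For type H, $H$ is similar to a direct sum of sectors of the open $N$-site Hubbard chain with hopping $s$ and interaction $U\sum_j(2n_{j\uparrow}-1)(2n_{j\downarrow}-1)$. For types F$_\pm$ and S, it is similar to a direct sum of sectors of a quadratic fermion chain. For type D, it is a direct sum of chains of decoupled dimers and single sites.
\end{theorem}

\begin{proof}
For type H, $e=h/s$ has integer eigenvalues and $\exp(i\pi e)=K$. The representation $iI_j\mapsto e_j$ of $\mathfrak{so}(N)$ therefore integrates to $SO(N,\mathbb C)$. Let $r_j$ be the reflection of the $j$th coordinate. Conjugation by $\Theta_1$ acts on the $e_j$ as $r_1$ acts on the $I_j$, so $r_1\mapsto\Theta_1$ extends the representation to $O(N,\mathbb C)$. Since $r_jr_{j+1}=\exp(\pi I_j)$ is mapped to $K_j$, each $r_j$ is mapped to $\Theta_j$. Thus $H$ represents the fixed expression
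\begin{equation}\label{eq:univ}
is\sum_jI_j+U\sum_jr_j .
\end{equation}

I use Weyl's description of the rational representations of $O(N,\mathbb C)$ \cite{Weyl}. They are completely reducible, and the irreducible ones are labelled by Young diagrams whose first two columns contain at most $N$ boxes. Each occurs in the tensor product of the exterior powers of $\mathbb C^N$ given by its columns. If there are $m\ge2$ columns, the highest weight begins with $m$, so $m$ is an eigenvalue of $iI_1$.

The eigenvalues of $e$ are at most 2 in modulus, so only diagrams with at most two columns occur. All of these are contained in $\bigwedge\mathbb C^N\otimes\bigwedge\mathbb C^N$, the Fock space of spin-$1/2$ fermions. There \eqref{eq:univ} acts as
\[
is\sum_{j}\sum_{\tau=\uparrow,\downarrow}(c^\dagger_{j\tau}c_{j+1,\tau}-c^\dagger_{j+1,\tau}c_{j\tau})+U\sum_j(-1)^{n_{j\uparrow}+n_{j\downarrow}} .
\]
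A site-dependent phase turns this into the Hubbard Hamiltonian.

For type S, $\exp(i\pi e)=-K$, and the same argument applies with $r_j\mapsto(-1)^j\Theta_j$. Only diagrams with at most one column occur. On $\bigwedge\mathbb C^N$ one obtains spinless fermions in a staggered potential.

For type F$_\pm$, the $E_j$ and $\Theta_j$ are $2N-1$ involutions that pairwise commute or anticommute. These relations define a semisimple algebra spanned by $2^{2N-1}$ monomials. Represent it by $\Theta_j=\sZ_j$, with $E_j=\sX_j\sX_{j+1}$ for F$_+$ and $E_j=\sX_j\sY_{j+1}$ for F$_-$. The monomials become distinct Pauli strings, so this representation is faithful and contains every irreducible one. In it, $H$ is quadratic in Jordan--Wigner fermions.

For type D, the projectors $P_j=h_j^2/s^2$ commute with each other and with $H$. They satisfy $h_j=h_jP_j$ and $P_jP_{j+1}=0$. In each joint eigenspace, no two adjacent bonds are active.
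\end{proof}

\section{Onsite deformations beyond the superposition ansatz}\label{sec:beyond}

\subsection{A criterion for any regular \texorpdfstring{$R$}{R}-operator}

Failure of the ansatz might still leave room for a different $R$-operator. This can be excluded when $h$ is \emph{nondegenerate}, meaning that $z\otimes1$ or $1\otimes z$ commutes with $h$ only if $z$ is a scalar. Conditions of this kind are common in proofs of nonintegrability \cite{Hokkyo2}. A nondegenerate $h$ has $h^0=0$. Indeed, $h_2^0$ commutes with $h_1$ and so acts trivially on site 2, while it anticommutes with $\Theta_2$.

\begin{theorem}\label{thm:beyond}
Let $h$ and $\Theta$ be as in Sec.~\ref{sec:Shastry}, with $h$ nondegenerate, and let $U\ne0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is an analytic solution of \eqref{eq:full}, of any form, with $\cR(\lambda,\lambda)=1$ and with $\partial_\lambda\cR(0,0)$ equal to $h+U\Theta_1$ up to a constant and a term $z\otimes1-1\otimes z$.
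\item[(ii)] On some ring of $N\ge5$ sites, $H=\sum_j(h_j+U\Theta_j)$ commutes with
\begin{equation}\label{eq:Q}
Q=\sum_j\big([h_j,h_{j+1}]+\chi_j\big)
\end{equation}
for some two-site operator $\chi$.
\item[(iii)] $h^2\Pi_-$ is a multiple of $\Pi_-$.
\item[(iv)] Shastry's ansatz \eqref{eq:ansatz} solves \eqref{eq:full} with an admissible $f$.
\end{enumerate}
\end{theorem}

The proof uses the following lemma, which is proved in Appendix~\ref{app:w}.

\begin{lemma}\label{lem:w}
Let $h$ be nondegenerate. Suppose that $w$ anticommutes with $\Theta$ on both sites and satisfies $[h_1,w_2]=[w_1,h_2]$. Then $[h,w]$ is a sum of one-site operators.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Theorem~\ref{thm:class} gives (iii)$\Rightarrow$(iv), because $h^0=0$. The implication (iv)$\Rightarrow$(i) is trivial.

For (i)$\Rightarrow$(ii), recall that the transfer matrices of a regular solution with density $\mathfrak h$ commute. Their first logarithmic derivative is $\sum_j\mathfrak h_j$, and their second is $\pm\sum_j[\mathfrak h_j,\mathfrak h_{j+1}]$ plus a sum of two-site terms \cite{Luscher,GM}. The one-site part of $\mathfrak h$ only changes the two-site terms.

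Now assume (ii). The operator $\sum_jh_j$ commutes with $\sum_j[h_j,h_{j+1}]$: the four-site terms cancel by the Jacobi identity, and the three-site terms telescope by \eqref{eq:DR}. Decompose the rest of $[H,Q]=0$ under conjugation by the $\Theta_j$, labelling each component by the set of sites at which it is odd. Let $\chi'$ be the part of $\chi$ that is odd on both sites. The components labelled by $\{1,3\}$ and by the empty set are
\begin{equation}\label{eq:comp}
2U(\Theta_1+\Theta_3)[h_1,h_2]+[h_1,\chi'_2]+[h_2,\chi'_1]=0,\qquad\sum_j[h,\chi']_j=0 .
\end{equation}
Put $\chi'_1=2U(\Theta_1-\Theta_2)h_1+w_1$. Since
\begin{align*}
[h_1,(\Theta_2-\Theta_3)h_2]&=-\Theta_2\{h_1,h_2\}-\Theta_3[h_1,h_2],\\
[h_2,(\Theta_1-\Theta_2)h_1]&=\Theta_2\{h_1,h_2\}-\Theta_1[h_1,h_2],
\end{align*}
the first equation in \eqref{eq:comp} becomes $[h_1,w_2]=[w_1,h_2]$. The second shows that
\[
[h,\chi']=-4U(\Theta_1-\Theta_2)h^2+[h,w]
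\]
is a sum of one-site operators. By Lemma~\ref{lem:w}, it follows that
\[
(\Theta_1-\Theta_2)h^2=z\otimes1+1\otimes z' .
\]

After averaging over conjugation by $\Theta_1$ and $\Theta_2$, both $z$ and $z'$ preserve the eigenspaces $V_\pm$ of $\Theta$. The left side vanishes on $V_+\otimes V_+$ and on $V_-\otimes V_-$. Hence $z=-z'=\zeta_\pm$ on $V_\pm$, for some scalars $\zeta_\pm$. On both $V_+\otimes V_-$ and $V_-\otimes V_+$ we then find $2h^2=\zeta_+-\zeta_-$. This is (iii).
\end{proof}

\subsection{The superconducting Hubbard model}

In Jordan--Wigner form, the superconducting Hubbard deformation of Ref.~\cite{Zhang} is the spin ladder with
\[
h=-\tfrac12\sum_{\tau=\uparrow,\downarrow}\big[(1+\gamma)\,\sX^\tau\otimes\sX^\tau+(1-\gamma)\,\sY^\tau\otimes\sY^\tau\big],\qquad\Theta=\sZ^\uparrow\sZ^\downarrow .
\]
This density has the form \eqref{eq:normal}, and it is nondegenerate for $\gamma\ne\pm1$. A single leg has eigenvalues $\pm1$ when its two spins are antiparallel and $\pm\gamma$ when they are parallel. On the range of $\Pi_-$ there is one leg of each kind, so $h^2$ takes the values $(1\pm\gamma)^2$.

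Ref.~\cite{Zhang} showed that the superposition fails for this model. Theorem~\ref{thm:beyond} gives more. For $U\ne0$ and $\gamma\ne0,\pm1$, the ladder has no regular $R$-operator of any form and no conserved charge \eqref{eq:Q}.

\section{Conclusion}\label{sec:conc}

For diagonalizable densities, the decorated Reshetikhin condition is equivalent to the existence of an $R$-operator obeying both YBEs. It forces a decomposition into commuting $\mathfrak{so}(N)$ chains, from which the $R$-operator can be read off. An onsite involution gives a Shastry-type solution exactly when the two tests \eqref{eq:tests} hold. The only interacting family has the same open-chain sectors as the Hubbard model, whatever the local dimension. For nondegenerate densities, other forms of regular $R$-operator give no further integrable deformations by such an involution.

Several questions remain. I have not characterized the non-diagonalizable densities for which the bootstrap succeeds, nor treated degenerate densities outside the ansatz. Theorem~\ref{thm:spec} concerns open chains, and it does not determine the twists that the extra local degrees of freedom can induce on a ring. It would also be interesting to extend the box argument of Sec.~\ref{sec:Shastry} to onsite operators of order greater than two.

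\appendix

\section{From the \texorpdfstring{$RLL$}{RLL} relation to the full YBE}\label{app:RLL}

The following statement is due to de Leeuw and Posch \cite[Theorem 1]{dLP}. I include a version of their argument for completeness.

\medskip
\emph{Let $\cR$ be analytic near the origin with $\cR(0,0)=1$. If \eqref{eq:full} holds at $\nu=0$, then it holds for all $\nu$.}

\medskip
Put $\mathcal L(\lambda,\mu,\nu)=\cR_1(\lambda,0)\cR_2(\mu,0)\cR_3(\nu,0)$. The hypothesis gives
\begin{align*}
\cR_2(\lambda,\mu)\mathcal L(\lambda,\mu,\nu)&=\mathcal L(\mu,\lambda,\nu)\cR_1(\lambda,\mu),\\
\cR_3(\mu,\nu)\mathcal L(\lambda,\mu,\nu)&=\mathcal L(\lambda,\nu,\mu)\cR_2(\mu,\nu).
\end{align*}
Let $\Omega_{123}$ be the difference between the two sides of \eqref{eq:full}. Applying these relations three times to each side gives
\[
\Omega_{234}\,\mathcal L(\lambda,\mu,\nu)=\mathcal L(\nu,\mu,\lambda)\,\Omega_{123}.
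\]
Suppose that $\Omega\ne0$. Since $\mathcal L(0,0,0)=1$, the lowest homogeneous part $\omega$ of $\Omega$ satisfies $\omega_{234}=\omega_{123}$, so it is a scalar. The two sides of \eqref{eq:full} have the same determinant and equal $1$ at the origin, so $\omega$ is traceless. Thus $\omega=0$, a contradiction.

\section{Proof of Lemma~\ref{lem:w}}\label{app:w}

Nondegeneracy has the following consequence. If $X$ is supported on sites $j\ge2$ and $[h_1,X]=0$, then $X$ acts trivially on site 2. If $X$ also anticommutes with $\Theta_2$, then $X=0$. The mirror statement holds too.

Write $\se_j^\alpha=\ad e_j^\alpha$, and recall that $h^0=0$. Applying $\se_3^\beta\se_3^\gamma$ to $[h_1,w_2]=[w_1,h_2]$ gives
\begin{equation}\label{eq:w1}
[h_1,\se_3^\beta\se_3^\gamma w_2]=\delta_{\beta\gamma}\,s_{\bar\beta}\,[w_1,e_2^{\bar\beta}] .
\end{equation}
Nondegeneracy now yields
\begin{equation}\label{eq:w2}
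\se_3^\beta\se_3^\gamma w_2=0\quad(\beta\ne\gamma),\qquad
\sum_\beta(\se_3^\beta)^2w_2=w_2,\qquad
(\se_3^\beta)^3w_2=\se_3^\beta w_2 ,
\end{equation}
where the third identity follows from the first two. The right side of \eqref{eq:w1} commutes with every operator $z$ on site 4. So $[\se_3^\beta\se_3^\gamma w_2,z]$ commutes with $h_1$, and hence vanishes. Thus $\se_3^\beta\se_3^\gamma w_2$ acts trivially on site 4. By the mirror argument, $\se_1^\beta\se_1^\gamma w_2$ acts trivially on site 1.

Let $\mathcal N$ be the space of operators acting trivially on site 1. It is preserved by all $\se_2^\beta$ and $\se_3^\beta$. Put $v^\delta=\se_2^\delta w_1$. By \eqref{eq:w1},
\[
\se_1^\gamma v^\delta=-s_\delta^{-1}(\se_3^{\bar\delta})^2\,\se_1^\gamma D_1w_2\in\mathcal N\qquad\text{for all }\gamma,\delta .
\]
By \eqref{eq:w2}, translated by one site, $w_1=\sum_\delta\se_2^\delta v^\delta$. So $D_2D_1w_1$ is a linear combination of the terms $\se_2^\beta\se_1^\gamma\se_2^\delta v^\delta$. Each of them lies in $\mathcal N$:
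\begin{itemize}
\item If $\delta\ne\bar\gamma$, the term equals $\se_2^\beta\se_2^\delta(\se_1^\gamma v^\delta)$.
\item If $\delta=\bar\gamma\ne\beta$, then $\se_2^\beta$ commutes with the other factors and annihilates $v^\delta$.
\item If $\beta=\delta=\bar\gamma$, put $\mathsf E=\se_1^\gamma$ and $\mathsf F=\se_2^{\bar\gamma}$. Equation \eqref{eq:so} gives $\mathsf F^2\mathsf E-2\mathsf F\mathsf E\mathsf F+\mathsf E\mathsf F^2=\mathsf E$, and \eqref{eq:w2} gives $\mathsf F^2v^\delta=v^\delta$. Hence $\mathsf F\mathsf E\mathsf Fv^\delta=\frac12\mathsf F^2(\mathsf Ev^\delta)$.
\end{itemize}

With $Y=[h,w]$, we have shown that $[h_2,Y_1]$ acts trivially on site 1. For every $z$ on site 1, the operator $[Y_1,z]$ therefore commutes with $h_2$, and so it acts trivially on site 2. Expand $Y$ in a basis of operators on site 2 consisting of the identity and traceless operators. The coefficient of each traceless operator commutes with every $z$, so it is a scalar. Hence $Y$ is a sum of one-site operators. \qed

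\end{document}
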